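# Range of validity of the high-temperature series and of dynamical mean-field theory for the Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine by proof a range of validity for the high-temperature series of the fermionic Hubbard model. On the cubic lattice the series converges for $6J\le k_BT$, whatever the interaction, the chemical potential and the trapping potential, and we give explicit error bounds for its truncations. The constant is within a factor $\pi$ of the best possible one. For large coordination number $z$ we obtain the sharp constant: the worst-case radius of convergence in $zJ/k_BT$ tends to $\pi$. At given interaction and chemical potential, the series converges asymptotically up to $zJ\max_n|g(i\omega_n)|=1$, where $g$ is the atomic Green function. This threshold is attained on three-dimensional lattices with long hopping range. Finally, we show that dynamical mean-field theory on the cubic lattice has a unique high-temperature solution, and we determine its leading error with a remainder bound that is uniform in the interaction.

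## I. Introduction

Experiments with fermionic atoms in optical lattices infer temperature and entropy by comparing measured quantities with a calculated equation of state [1]. Two standard sources of this equation of state are the high-temperature series [2] and dynamical mean-field theory (DMFT) [3]. It is therefore important to know where each can be trusted.

De Leo, Bernier, Kollath, Georges and Scarola [4] addressed this question for the three-dimensional Hubbard model by comparing DMFT with series of up to tenth order. They found that the breakdown temperature of the series depends strongly on the chemical potential. The series fails first near $\mu=0$ and $\mu=U$, and it survives longest at half filling and in the nearly empty or nearly full band. Numerical methods have since reached much lower temperatures [5], and the series has been extended to twelfth order in two dimensions [6]. Agreement between successive orders, however, neither proves convergence nor bounds the omitted terms.

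Rigorous results lie far from this regime. Ueltschi [7] proved analyticity, clustering and uniqueness of the state for every $U$ when $\beta J<1.75\times10^{-4}$ on the cubic lattice. He did not optimize this constant, and he also obtained a separate domain deep in the Mott regime. Bakshi, Moitra and Tan [8] proved rapid mixing of a Gibbs sampler for all $U$ and $\mu$ when $\beta J\le c/d^3$ in $d$ dimensions. Other convergence theorems assume weak interactions [9], or require all terms of the Hamiltonian to be small compared with the temperature [10]. An asymptotically optimal zero-free disk is known for the classical Ising model [11]. We know of no such result for the Hubbard model.

In this article we prove convergence on the cubic lattice for $\beta J\le1/6$, about $950$ times the explicit range of Ref. [7]. We then find the exact radius of convergence for large coordination number. It is set by the first singularity, at complex hopping, of the Hubbard-I approximation [12], and its dependence on $\mu$ has the pattern seen in Ref. [4]. A related connection between Matsubara Green functions and zeros in the fugacity was discussed by Shastry [13].

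Section II fixes the notation and states two lemmas. Section III treats the homogeneous model and the comparison with DMFT. Section IV gives error bounds in a trap. Two longer estimates are proved in the appendices.

## II. Model, methods and conventions

On a finite graph $\Lambda$ of maximal degree $z$ we consider $H=H_0+K$, with

$$
H_0=\sum_x\big[U n_{x\uparrow}n_{x\downarrow}-\mu_x(n_{x\uparrow}+n_{x\downarrow})\big],\qquad
K=-J\sum_{\langle x,y\rangle,\sigma}\big(c^\dagger_{x\sigma}c_{y\sigma}+c^\dagger_{y\sigma}c_{x\sigma}\big).
$$

The parameters $U$ and $\mu_x=\mu-V(r_x)$ are arbitrary real numbers, and $J$ may be complex. We write $Z=\mathrm{Tr}\,e^{-\beta H}$ and $\Xi_\Lambda=Z(J)/Z(0)$. The high-temperature series is the expansion

$$
f\equiv\frac{\ln Z}{|\Lambda|}=f_0+\sum_{n\ge2}f_n\lambda^n,\qquad \lambda=z\beta J, \tag{1}
$$

at fixed $\beta U$ and $\beta\mu_x$. On a finite graph its radius of convergence is the modulus of the zero of $Z$ nearest to the origin. **In all proofs we set $\beta=1$.**

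The Green function of an isolated site with occupancy $\nu_x$ per spin is

$$
g_x(i\omega_n)=\frac{1-\nu_x}{i\omega_n+\mu_x}+\frac{\nu_x}{i\omega_n+\mu_x-U},\qquad \omega_n=\frac{(2n+1)\pi}{\beta}.
$$

Since $|g_x|\le1/|\omega_n|$, we have

$$
\gamma\equiv\max_{x,n}|g_x(i\omega_n)|\le\frac\beta\pi,\qquad \sum_n|g_x(i\omega_n)|^2\le\frac{\beta^2}{4}. \tag{2}
$$

In the homogeneous case we put $S_k=\sum_{\sigma,n}g(i\omega_n)^k$.

We also need the higher atomic functions

$$
G^{(m)}(\xi_1,\dots,\xi_m;\xi_1',\dots,\xi_m')=\langle T_\tau\,c(\xi_1)\cdots c(\xi_m)\,c^\dagger(\xi'_m)\cdots c^\dagger(\xi'_1)\rangle_0 ,
$$

where $\xi=(\tau,\sigma)\in[0,1]\times\{\uparrow,\downarrow\}$. Let $N_m$ be the supremum, over $U$ and $\mu_x$, of the $L^2$ norm of $G^{(m)}$ in all its arguments.

**Lemma 1.** *One has $N_1^2\le1/2$, $N_2^2\le11/24$, and $N_m\le m^{1/4}$ for all $m$.*

The proof is in Appendix A.

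We will write $\Xi_\Lambda$ as a polymer gas. Each polymer $\Gamma$ occupies $|\Gamma|$ sites and has a weight $w(\Gamma)$. Then $\Xi_\Lambda$ is the sum, over families of site-disjoint polymers in $\Lambda$, of the product of their weights. We use the Gruber–Kunz criterion [14], with weights in a commutative Banach algebra.

**Lemma 2.** *Suppose that $a>1$ and that $\sum_{\Gamma\ni x}\|w(\Gamma)\|a^{|\Gamma|}\le a-1$ for every $x$. Then $\Xi_\Lambda$ is invertible, $\|\Xi_{\Lambda\setminus X}/\Xi_\Lambda\|\le a^{|X|}$ for $X\subset\Lambda$, and $\|\ln\Xi_\Lambda\|\le|\Lambda|\ln a$.*

*Proof.* We use induction on $|\Lambda|$. Separating the polymer that contains $x$ gives

$$
\frac{\Xi_\Lambda}{\Xi_{\Lambda\setminus x}}-1=\sum_{\Gamma\ni x}w(\Gamma)\frac{\Xi_{\Lambda\setminus\Gamma}}{\Xi_{\Lambda\setminus x}} .
$$

The right side has norm at most $1-1/a$. Hence $\Xi_\Lambda/\Xi_{\Lambda\setminus x}$ has an inverse of norm at most $a$ and a logarithm of norm at most $\ln a$. Removing sites one at a time gives the claims. ∎

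## III. Homogeneous Hubbard model

The convergence proofs of this section allow a site-dependent $\mu_x$, so they will also apply to the trap.

### A. Convergence on the cubic lattice

**Theorem 1.** *Let $\Lambda$ be any finite subset of the cubic lattice, and let $\lambda=6\beta J$. For all real $U$ and $\mu_x$, the partition function has no zero in $|\lambda|\le1$, and*

$$
\sum_{n\ge2}|f_n|\le\tfrac12\ln2 . \tag{3}
$$

Only even orders occur, because the lattice is bipartite. Truncation after an even order $n$ therefore changes $f$ by at most $0.35|\lambda|^{n+2}$. In the homogeneous model each $f_n$ converges along a sequence of growing cubes, so Eq. (3) also holds in the thermodynamic limit.

*Proof.* Expand $\Xi_\Lambda$ in a Dyson series in $K$. Group the terms according to the number $k_b$ of hops along each directed bond $b$. These numbers define a directed multigraph.

The atomic average factorizes over sites. It vanishes unless each site $y$ has the same number $m_y$ of incoming and outgoing hops, and then $y$ contributes a factor $G^{(m_y)}$. We thus obtain a polymer gas whose polymers are the connected multigraphs with equal in- and out-degrees.

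Each hop carries one variable $(\tau,\sigma)$, which appears in exactly two atomic functions. Applying the Cauchy–Schwarz inequality to these variables in turn gives

$$
|w(\Gamma)|\le\prod_b\frac{|J|^{k_b}}{k_b!}\prod_{y\in\Gamma}N_{m_y}. \tag{4}
$$

We regard $w(\Gamma)$ as a monomial in $\lambda$ and use the algebra with norm $\|\sum c_n\lambda^n\|=\sum|c_n|$. Then $\|w(\Gamma)\|$ is bounded by Eq. (4) at $|J|=1/6$.

To sum over polymers we use the BEST theorem [15]. It states that $\Gamma$, with parallel edges distinguished, has $t(\Gamma)\prod_y(m_y-1)!$ Eulerian circuits. Here $t(\Gamma)\ge1$ is the number of spanning trees oriented towards a fixed site. Consequently, at least

$$
m_x\,\frac{\prod_y(m_y-1)!}{\prod_bk_b!}
$$

closed lattice walks start at $x$ and traverse each bond $b$ exactly $k_b$ times. With $r_m=aN_m/(m-1)!$, it follows that

$$
\sum_{\Gamma\ni x}\|w(\Gamma)\|a^{|\Gamma|}\le\sum_{\text{closed walks from }x}\frac{6^{-\text{length}}}{m_x}\prod_y r_{m_y}.
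$$

Choose $a=\sqrt2$. Lemma 1 gives $r_1\le1$, $r_2\le0.96$, $r_3\le0.94$, and $r_m\le1/3$ for $m\ge4$. We may therefore drop every factor $r_{m_y}$ except the one at $x$.

A walk with $m_x=m$ consists of $m$ first-return walks. The total weight of first-return walks is at most Pólya's return probability for the cubic lattice, $F_*=0.3405\ldots<0.341$ [16]. Hence

$$
\sum_{\Gamma\ni x}\|w(\Gamma)\|a^{|\Gamma|}\le\sum_{m\ge1}\frac{aN_m}{m!}F_*^m
\le0.341+0.0559+0.0125+0.0018<\sqrt2-1. \tag{5}
$$

The last of the four numbers bounds all terms with $m\ge4$. Lemma 2 completes the proof. ∎

### B. Radius of convergence at large coordination number

The Hubbard-I propagator is $(g^{-1}-\epsilon_k)^{-1}$, with $|\epsilon_k|\le z|J|$. As $|J|$ grows in the complex plane, it first becomes singular at $z|J|\gamma=1$. For large $z$ this is the true threshold.

**Theorem 2.**

*(a) Let $\Lambda$ be any finite graph of maximal degree $z$, let $U$ and $\mu_x$ be arbitrary, and let $0<\varepsilon<1$. If*

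$$
z|J|\gamma\le1-\varepsilon\qquad\text{and}\qquad
\frac{|\lambda|}{\sqrt z}\le\frac{\varepsilon^3}{2\times10^5\,(1+|\lambda|)^6}, \tag{6}
$$

*then $Z\ne0$ and $|f-f_0|\le\varepsilon/2$.*

*(b) Fix $\beta$, $U$ and $\mu$, and set $V=0$. Take a periodic cubic lattice of any side at least $2L+1$. Connect each site to all $z=(2L+1)^3-1$ other sites in the cube of side $2L+1$ centered on it. If $J_*$ is the radius of convergence of the series in $J$, then*

$$
\lim_{L\to\infty}zJ_*\gamma=1 .
$$

At bounded $\lambda$, the second condition in Eq. (6) holds with $\varepsilon=O(z^{-1/6})$. Part (a) is proved in Appendix B. It gives $\liminf zJ_*\gamma\ge1$ in part (b).

*Proof of the upper bound in (b).* Let $q_n$ be the probability that a random walk on the graph is back at its origin after $n$ steps. Clearly $q_n\le1/z$. After $n/2$ steps the walk is confined to at most $(nL+1)^3\le n^3z$ sites. The Cauchy–Schwarz inequality then gives

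$$
zq_n\ge n^{-3}\qquad(n\ge2\text{ even}). \tag{7}
$$

We first bound $|Z|$ from above. Let $K'$ be the hopping term with amplitude $\mathrm{Re}\,J$. The Trotter formula with Hölder's inequality, followed by the Golden–Thompson inequality, gives

$$
|Z|\le\mathrm{Tr}\,e^{-H_0-K'}\le\mathrm{Tr}\,e^{-H_0}e^{-K'} .
$$

In the occupation basis, a diagonal element of $e^{-K'}$ is a product of two principal minors of the positive matrix $P=e^{(\mathrm{Re}J)A}$, where $A$ is the adjacency matrix. Since $A_{xx}=0$ and $q_n\le1/z$, we have $1\le P_{xx}\le1+e^{|\lambda|}/z$. Hadamard's inequality therefore yields

$$
z\,|\Lambda|^{-1}\ln|\Xi_\Lambda|\le2e^{|\lambda|}.
$$

Now suppose that $Z$ has no zero in $|\lambda|<R$ along some sequence $L\to\infty$. The Borel–Carathéodory inequality gives

$$
z|f_n|\le4e^RR^{-n}. \tag{8}
$$

Next we evaluate $f_n$ at fixed even $n$. By the linked-cluster expansion, it is a sum over connected clusters of the polymers of Sec. III A, with $n$ hops in total. Each term is bounded by a constant depending only on $n$.

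Clusters covering at most $n-1$ sites number $O_n(z^{n-2})$ per site. A cluster covering $n$ sites is a single directed simple cycle, of weight $-J^nS_n$. There are $z^nq_n/n+O_n(z^{n-2})$ such cycles per site. Thus

$$
f_n=-\frac{q_nS_n}{n}+O_n(z^{-2}). \tag{9}
$$

Combining Eqs. (7)–(9) and letting $L\to\infty$, we find $|S_n|\le4e^Rn^4R^{-n}$ for all even $n$. On the other hand,

$$
\sum_{k\ge1}S_{2k}t^k=\sum_{\sigma,n}\frac{g(i\omega_n)^2\,t}{1-g(i\omega_n)^2\,t}
$$

has a pole at $|t|=\gamma^{-2}$, since coinciding poles have equal residues and cannot cancel. Hence $R\le1/\gamma$. ∎

For nearest-neighbor hopping this determines the best constant that is uniform in the on-site parameters.

**Corollary.** *On the infinite hypercubic lattice of coordination number $z$, let $R_z$ be the infimum over $\beta U$ and $\beta\mu$ of the radius of convergence of the series (1). Then*

$$
1\le R_6\le\pi,\qquad \pi-O(z^{-1/6})\le R_z\le\pi .
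$$

*Proof.* The lower bounds follow from Theorems 1 and 2(a) with Eq. (2). Cauchy's estimates carry the bound in Theorem 2(a) over to the infinite-volume coefficients.

At $U=0$ one has exactly $f_n=-q_nS_n/n$, and $q_n^{1/n}\to1$ for even $n$ on the hypercubic lattice. By the pole argument above, the radius is then $1/\gamma$. This equals $\pi$ at $\mu=0$. ∎

It is instructive to evaluate the criterion $6J\gamma=1$ for the parameters of Ref. [4], where $U/6J=2.5$. This is an extrapolation, because Eq. (6) gives no useful range at $z=6$.

| $\mu/6J$ | Criterion $6J\gamma=1$ | Behavior reported in Ref. [4] |
|---|---|---|
| $2.45$ | reached at $6\beta J\simeq4.7$ | orders separate from $6\beta J\simeq4$ |
| $4$ | never reached, since $6J\gamma\le2/3$ | orders agree throughout |
| $1.25$ (half filling) | never reached, since $6J\gamma\le0.4$ | reliable to much lower temperatures |

The failure near $\mu=0$ and $\mu=U$ thus has a simple interpretation. There an atomic excitation energy vanishes, and only the lowest Matsubara frequency limits $g$. At half filling, spin exchange should eventually limit the series. This effect is of higher order in $1/z$ and is absent from the criterion.

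### C. Comparison of DMFT with the exact series

We return to the cubic lattice and use units $\beta=1$. For a hybridization function $\Delta_\sigma(i\omega_n)$, define

$$
\Phi[\Delta]=\Big\langle T_\tau\exp\Big(-\sum_\sigma\iint c_\sigma^\dagger(\tau)\Delta_\sigma(\tau-\tau')c_\sigma(\tau')\Big)\Big\rangle_0,\qquad
G=-\frac{\partial\ln\Phi}{\partial\Delta}.
$$

The DMFT self-consistency condition [3] can be written, at each spin and frequency, as

$$
\int\!\frac{d^3k}{(2\pi)^3}\,\frac{\epsilon_k-\Delta}{1+G(\Delta-\epsilon_k)}=0 . \tag{10}
$$

The DMFT value of $f$ follows by integrating the kinetic energy from $J=0$:

$$
J\partial_Jf_{\rm DMFT}=-\sum_{\sigma,n}\Delta G .
$$

In this subsection $\|\cdot\|$ is the $\ell^2$ norm over spin and frequency. Let $\kappa$ be the connected part of $G^{(2)}$, viewed as an operator on functions of two arguments.

**Theorem 3.** *For all real $U$ and $\mu$ and for $|\lambda|\le3/4$, Eq. (10) has exactly one solution with $\|\Delta\|<1/8$. For $|\lambda|\le1/2$,*

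$$
\Big|f-f_{\rm DMFT}-\tfrac34(\beta J)^4\,\mathrm{Tr}\,\kappa^2\Big|\le\tfrac12|\lambda|^6 . \tag{11}
$$

A physical bath has total spectral weight $6J^2$, so $|\Delta|\le6J^2/|\omega_n|$ and $\|\Delta\|<0.067$. The uniqueness statement therefore covers all such baths. The fourth-order diagram in Eq. (11) is familiar from formal expansions around the atomic limit and around DMFT [17, 18]. What is added here is the existence and uniqueness of the solution and the uniform control of the remainder.

*Proof.* The term of degree $m$ in $\Phi$ is a multilinear form of norm at most $N_m/m!$. For $\|\Delta\|<1/8$, Lemma 1 gives

$$
|\Phi-1|\le0.095,\qquad \|\nabla\Phi+g\|\le0.096 .
$$

Since $\|g\|\le0.708$, we obtain $\|G\|\le0.89$ and $\|G-g\|\le0.181$. By Eq. (2), $|G(i\omega_n)|\le1/2$.

Let $F(u)=u^2/6+u^4/24+\cdots$ be the first-return generating function of the cubic lattice. Its coefficients are nonnegative and sum to $F_*$, and

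$$
\int\!\frac{d^3k}{(2\pi)^3}\,\frac1{1-u\epsilon_k/6J}=\frac1{1-F(u)} .
$$

The variable $u=\lambda G/(1+G\Delta)$ satisfies $|u|<2/5$. In terms of it, Eq. (10) is equivalent to

$$
u=\lambda G\,[1-F(u)],\qquad \Delta=\lambda^2G\,[1-F(u)]\,\frac{F(u)}{u^2}. \tag{12}
$$

For $|u|\le2/5$ we have $|F(u)/u^2|\le0.195$ and $|F(u)|\le0.032$. Since $|\lambda G|\le3/8$, Rouché's theorem shows that the first equation has exactly one root in $|u|<2/5$. This root is analytic in $\lambda G$.

The second equation then defines a holomorphic map of the ball $\|\Delta\|<1/8$ into the ball $\|\Delta\|\le0.101$. By the Earle–Hamilton theorem [19], a holomorphic map of a ball strictly into itself has a unique fixed point, to which its iterates converge. The iterates are bounded, holomorphic and even in $\lambda$, and so is their limit.

It follows that $|J\partial_Jf_{\rm DMFT}|\le0.09$ for $|\lambda|\le3/4$. By Cauchy's estimates, the orders six and higher of $f_{\rm DMFT}$ sum to at most $0.152|\lambda|^6$ for $|\lambda|\le1/2$. For $f$ they sum to at most $0.347|\lambda|^6$, by Eq. (3). It remains to compare the lower orders.

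Write

$$
\ln\Phi=-\sum g\Delta+\tfrac12Q(\Delta,\Delta)+\cdots,\qquad Q\equiv Q(g,g)=-S_4+\mathrm{Tr}[\kappa\,(g\otimes g)].
$$

Equation (12) gives $\Delta=6J^2G+18J^4G^3+O(J^6)$, and therefore

$$
f_{\rm DMFT}=f_0-3S_2J^2+\big(18Q-\tfrac92S_4\big)J^4+O(J^6).
$$

The exact series has the same second-order term. Its fourth-order term has three contributions per site:

1. Six directed plaquettes contribute $-S_4$ each.
2. Fifteen pairs of bonds sharing a site contribute $Q$ each.
3. Three single bonds each contribute $\tfrac14\mathrm{Tr}\,(G^{(2)})^2-\tfrac12S_2^2=Q+\tfrac12S_4+\tfrac14\mathrm{Tr}\,\kappa^2$.

Their sum is $18Q-\tfrac92S_4+\tfrac34\mathrm{Tr}\,\kappa^2$, which proves Eq. (11). ∎

The fourth-order error does not vanish identically. At half filling and to first order in $U$, $\kappa$ is the bare vertex with four legs $g$, and the time convolution $g*g$ has modulus $|2\tau-1|/4$. Hence

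$$
\mathrm{Tr}\,\kappa^2=4U^2\int_0^1\Big(\frac{2\tau-1}{4}\Big)^4d\tau+O(U^3)=\frac{U^2}{320}+O(U^3).
$$

## IV. Trapped system

Theorem 1 makes no assumption on $V$. The same counting controls the quantities used for thermometry, without a local density approximation. Below, $[\,\cdot\,]_n$ denotes the Taylor polynomial in $\lambda$ of even degree $n\ge2$.

**Theorem 4.** *Let $\Lambda$ be a finite subset of the cubic lattice, with arbitrary $U$, $\mu$ and $V$. Let $O$ be $n_{x\sigma}$ or $n_{x\uparrow}n_{x\downarrow}$, and let $s$ be the total entropy divided by $k_B|\Lambda|$. Then*

$$
\big|\langle O\rangle-[\langle O\rangle]_n\big|\le0.42\,\lambda^{n+2}\qquad(0\le\lambda\le1),
$$

$$
\big|s-[s]_n\big|\le\big[1.7+0.35(n+1)\big]\lambda^{n+2}\qquad(0\le\lambda\le3/4).
$$

For example, at $k_BT=12J$ the tenth-order series gives the double occupancy of every site to within $1.1\times10^{-4}$. It gives the entropy per site to within $1.4\times10^{-3}k_B$.

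*Proof.* Insert $O-\langle O\rangle_0$ in the Dyson series. Terms with no hop at $x$ vanish, so

$$
\langle O\rangle-\langle O\rangle_0=\sum_{\Gamma\ni x}w^O(\Gamma)\,\frac{\Xi_{\Lambda\setminus\Gamma}}{\Xi_\Lambda}, \tag{13}
$$

where $w^O$ is the weight with the insertion at $x$. The insertion multiplies each atomic path of Appendix A by a number of modulus at most one. Thus $w^O$ also obeys Eq. (4). By Lemma 2 and Eq. (5), the absolute values of the Taylor coefficients of Eq. (13) sum to at most $\sqrt2-1$. This proves the first bound.

For the entropy, let $H_x$ be the on-site term of $H_0$, and let $s_x\in[0,\ln4]$ be the atomic entropy at $x$. Then

$$
s-s|_{J=0}=(1-\lambda\partial_\lambda)(f-f_0)+\frac1{|\Lambda|}\sum_x\big\langle H_x-\langle H_x\rangle_0\big\rangle . \tag{14}
$$

We average the insertion $H_x-\langle H_x\rangle_0$ over imaginary time. This replaces an atomic path weight $w$ by $w(-\ln w-s_x)$.

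By Eq. (A2), the four paths with given times and spins have total weight at most one. They therefore satisfy $\sum w\,|\ln w+s_x|\le2\ln4$. As in Appendix A, the modified atomic function has $L^2$ norm at most $2\ln4\cdot m^{1/4}$. Using this at the root in Eq. (5) bounds the sum of the absolute coefficients of the last term of Eq. (14) by

$$
2\sqrt2\,\ln4\sum_{m\ge1}\frac{m^{1/4}F_*^m}{m!}<1.7 .
$$

The first term of Eq. (14) has coefficients $(1-k)f_k$. For $\lambda\le3/4$, the quantity $(k-1)\lambda^k$ decreases along even $k\ge4$. Equation (3) then gives the second bound. ∎

## V. Conclusion

The high-temperature series of the three-dimensional Hubbard model converges for $6\beta J\le1$, for every interaction and every trap. This covers the interval in which Ref. [4] uses the series to start its integration for the entropy. At large coordination number the optimal uniform constant is $\pi$, and the radius of convergence at given $U$ and $\mu$ is governed by the largest Matsubara value of the atomic Green function. On the cubic lattice, DMFT is uniquely solvable for $6\beta J\le3/4$, and its error begins at fourth order with an explicit coefficient.

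Several questions remain open. At $z=6$ we have only located the optimal constant between $1$ and $\pi$, so the lowest temperatures studied numerically are not covered. The remainder constant in Eq. (11) is far from optimal. For nearest-neighbor hopping at fixed $U\ne0$ and large $z$, we have proved convergence up to the Hubbard-I threshold but not divergence beyond it.

## Appendix A: Bounds on the atomic functions

Let $p_\alpha$ be the Gibbs probabilities of the four atomic states. The $2m$ time arguments of $G^{(m)}$ cut the imaginary-time circle into arcs of lengths $t_1,\dots,t_{2m}$. A *path* assigns a state $\alpha_i$ to each arc, with consecutive states differing by one fermion. Its weight is $w=\prod_ip_{\alpha_i}^{t_i}$.

A path is fixed by the time-ordered sequence of spins and by the state at $\tau=0$. There are $2^{2m-1}$ spin sequences, because each spin must occur an even number of times. The path also determines which operators create and which annihilate. We call the time-ordered list of spins and operator types a *word*.

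The modulus $|G^{(m)}|$ is the sum of the weights of the paths with the given word. If both spins occur, there is at most one such path. If only one spin occurs, there are either none or two. The two paths differ in the occupation of the other spin and contribute with the same sign. Counting the labelings of the arguments gives

$$
\|G^{(m)}\|_2^2=\frac{(m!)^2}{(2m)!}\;\mathbb E\sum_{\rm words}|G^{(m)}|^2, \tag{A1}
$$

where $\mathbb E$ is the uniform average over ordered times.

**General $m$.** Fix a spin sequence. As the initial state runs over its four values, so does each $\alpha_i$. The inequality between geometric and arithmetic means gives

$$
\sum_{\text{four paths}}w\le\sum_it_i\sum_\alpha p_\alpha=1 . \tag{A2}
$$

Hence $N_m^2\le2^{2m-1}/\binom{2m}m\le\sqrt m$.

**The case $m=1$.** Parseval's identity and Eq. (2), summed over two spins, give $N_1^2\le1/2$.

**The case $m=2$.** The sum in Eq. (A1) is invariant under cyclic relabeling of the arcs. We may therefore take $(t_1,\dots,t_4)$ uniform on the simplex $\sum t_i=1$. Put $t=t_1+t_3$ and $y=2t-1$, so that $\mathbb E\,y^2=1/5$.

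Let $Y$ be a symmetric function of the $t_i$ with $1\le Y\le2$. For $0<p<1$ we claim that

$$
\mathbb E\big[Y\,p^{2t}(1-p)^{2-2t}\big]\le\tfrac14\,\mathbb EY . \tag{A3}
$$

Set $e^h=p/(1-p)$. By the symmetry $y\to-y$, the left side equals $\mathbb E[Y\cosh(hy)]/(2+2\cosh h)$. The claim follows from

$$
\cosh(hy)\le1+y^2(\cosh h-1),\qquad \mathbb E[Yy^2]\le\tfrac25\le\tfrac12\mathbb EY .
$$

Now split the sum in Eq. (A1) into $\sum_{\rm paths}w^2$ and the cross terms of the four words containing a single spin.

For such a word, Hölder's inequality gives $w+w'\le\nu^t(1-\nu)^{1-t}$, possibly with $t$ and $1-t$ exchanged. Here $\nu$ is the atomic occupancy of that spin. Since $2ww'\le(w+w')^2/2$, Eq. (A3) bounds each averaged cross term by $1/8$. Their total is at most $1/2$.

A path alternates between the even states $\{0,\uparrow\downarrow\}$ and the odd states $\{\uparrow,\downarrow\}$, with a free choice on each arc. For the two probabilities $p',p''$ in either class,

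$$
p'^{\,2t_i}+p''^{\,2t_i}\le2^{(1-2t_i)_+}(p'+p'')^{2t_i}.
$$

The powers of two multiply to $4Y$, where $Y=2^{(2\max_it_i-1)_+}$. Using $2^v\le1+v$ on $[0,1]$, we find

$$
\mathbb EY\le1+4\int_{1/2}^1(2t_1-1)\,3(1-t_1)^2\,dt_1=\tfrac98 .
$$

There are two choices for the parity on the first arc. Equation (A3), with $p$ the total probability of the even states, gives

$$
\mathbb E\sum_{\rm paths}w^2\le2\cdot4\cdot\tfrac14\cdot\tfrac98=\tfrac94 .
$$

Thus $N_2^2\le\frac16\left(\frac94+\frac12\right)=\frac{11}{24}$. ∎

## Appendix B: Convergence at large coordination number

We prove Theorem 2(a), writing $\lambda$ for $|\lambda|$. We select a spanning tree of hops and bound all remaining hops at once with the anticommutation relations. Such a combination is standard in constructive fermionic theory [20]. To obtain the sharp constant, we evaluate the unbranched parts of the tree exactly.

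### 1. Tree representation

Write $K=\sum_eK_e$ as a sum over undirected bonds, and let $K_s=\sum_es_eK_e$.

The Brydges–Kennedy forest formula [21] expresses a smooth function of the $s_e$, evaluated at $s=1$, as a sum over forests. For each forest, one differentiates once in each of its bonds and integrates one parameter per such bond over $[0,1]$. The derivative is evaluated with $s_e$ equal to the smallest parameter on the forest path joining the ends of $e$. If there is no such path, $s_e=0$.

Applied to $\Xi_\Lambda$, each term factorizes over the trees of the forest. We obtain a polymer gas of trees $\mathcal T$. The weight $w(\mathcal T)$ is an average, over certain $s\in[0,1]^{\rm bonds}$, of

$$
\int\prod_{e\in\mathcal T}d\tau_e\,\Big\langle T_\tau\,e^{-\int_0^1K_s}\prod_{e\in\mathcal T}\big(-K_e(\tau_e)\big)\Big\rangle_0 . \tag{B1}
$$

Here $K_s$ is restricted to bonds between sites of $\mathcal T$.

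### 2. Sites coupled to the remaining hops

In the exponent of Eq. (B1) only, replace $s_{xy}$ by $u_xu_ys_{xy}$. Call the resulting operator $K_{s,u}$ and the resulting expression $W(u)$. Then

$$
W(1,\dots,1)=\sum_XD_XW .
$$

The sum runs over sets $X$ of sites of $\mathcal T$. The operation $D_X$ sets $u_y=0$ for $y\notin X$, and takes the difference between $u_y=1$ and $u_y=0$ for each $y\in X$.

For $\rho>1$, Cauchy's formula bounds $|D_XW|$ by $(\rho-1)^{-|X|}$ times the supremum of $|W|$ over $|u_y|=\rho$ on $X$, with $u=0$ elsewhere. For such $u$, the operator $K_{s,u}$ acts only on $X$. The identity $\|\sum_y\alpha_yc_{y\sigma}\|=(\sum_y|\alpha_y|^2)^{1/2}$ gives

$$
\|K_{s,u}\|\le2|X|\rho^2\theta,\qquad \theta=\sqrt z\,|J|=\lambda/\sqrt z .
$$

By Hölder's inequality for traces, a time-ordered average in the atomic state is bounded by the product of the norms of its operators. Expanding the exponential shows that its presence costs at most a factor $e^{\|K_{s,u}\|}$.

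Choose $\rho=1/(2\sqrt\theta)$, which is at least $2$ by Eq. (6). Each site of $X$ then costs

$$
\frac{e^{2\rho^2\theta}}{\rho-1}\le\eta\equiv7\sqrt\theta . \tag{B2}
$$

A site outside $X$ carries only the operators of its tree bonds. Hence **$D_XW=0$ unless every site of odd degree belongs to $X$**. In particular, every leaf costs a factor $\eta$.

### 3. Chains

Fix a root $x\in\mathcal T$. Call a site *special* if it is the root, belongs to $X$, or has degree different from two. The tree consists of chains that join special sites.

Consider a chain with $k\ge1$ interior sites. Each interior site is decoupled from $K_{s,u}$ and contributes its two-point function $g_y$. All hops along the chain must have the same spin and direction, which leaves four choices. Reordering fermion operators under $T_\tau$ produces only signs that do not depend on the times.

Integrating over the inner times convolves the $k$ functions $g_y$. The resulting kernel depends on the times of the two end bonds. By Parseval's identity and Eq. (2), its $L^1$ norm is at most

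$$
\Big(\sum_n\prod_{j=1}^k|g_{y_j}(i\omega_n)|^2\Big)^{1/2}\le\tfrac12\gamma^{k-1}.
$$

The remaining average, over the special sites, is bounded as in the preceding step. With $c_0=1$ and $c_k=\gamma^{k-1}/2$, we obtain

$$
|D_XW|\le\eta^{|X|}\prod_{\rm chains}4|J|^{k+1}c_k . \tag{B3}
$$

### 4. Sum over trees

Take $a=1+\varepsilon/2$, so that $a\lambda\gamma\le1-\varepsilon/2$. A chain with $k$ interior sites can be placed in at most $z^{k+1}$ ways from a given starting site. Including a factor $a$ for each new site, the sum over chains is at most

$$
a\sum_{k\ge0}4\lambda^{k+1}a^kc_k\le4a\lambda\Big(1+\frac{a\lambda}{\varepsilon}\Big)\le M\equiv\frac{9(1+\lambda)^2}{\varepsilon}.
$$

A *branch* is a chain together with its terminal special site and all descendants of that site. If the terminal site belongs to $X$, it has weight $\eta$ and any number of children. Otherwise its degree is even and at least four, so it has an odd number $j\ge3$ of children.

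We ignore self-avoidance and divide by $j!$ for the ordering of the children. The total weight $B_h$ of branches with at most $h$ generations of special sites then obeys

$$
B_{h+1}\le M\big[\eta e^{B_h}+\sinh B_h-B_h\big],\qquad B_0=0 .
$$

Set $b=2M\eta$. Equation (6) gives

$$
M^3\eta^2=\frac{35721\,(1+\lambda)^6\,\theta}{\varepsilon^3}\le\frac15 .
$$

Thus $Mb^2\le0.8$, and $b\le0.3$ because $M\ge9$. It follows that

$$
M\big[\eta e^b+\sinh b-b\big]\le0.68\,b+\tfrac15Mb^3<b .
$$

By induction, $B_h\le b$ for all $h$.

Finally, the root either belongs to $X$ and has at least one child, or has a positive even number of children. Since $\eta\le b/18$,

$$
\sum_{\mathcal T\ni x}|w(\mathcal T)|\,a^{|\mathcal T|}\le a\big[\eta(e^b-1)+\cosh b-1\big]\le b^2\le\frac{0.8}{M}<\frac\varepsilon2=a-1 .
$$

Lemma 2 gives $Z\ne0$ and $|f-f_0|\le\ln a\le\varepsilon/2$. ∎
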